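\documentclass[fleqn,a4paper]{article}
\usepackage{a4wide}
\usepackage{times}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}

\newcommand{\sig}{\mathit{sig}}
\newcommand{\inert}{\mathit{inert}}
\newcommand{\cover}{\mathit{cover}}
\newcommand{\refine}{\mathit{refine}}
\newcommand{\Act}{\mathit{Act}}
\newcommand{\AP}{\mathit{AP}}
\newcommand{\rel}{\mathrel{\rho}}
\newcommand{\step}[1]{\xrightarrow{#1}}

\title{\sf Stuttering Equivalence and Branching Bisimulation\\
in $O(m\log n)$ Time without Constellations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We give a short proof that stuttering equivalence on a Kripke structure with $n$ states
and $m$ transitions can be computed in $O(m\log n)$ time and $O(m+n)$ space. The same
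bounds follow for branching bisimulation.

Earlier algorithms with this complexity keep their blocks stable under a second, coarser
partition, and must repair this stability whenever new bottom states appear. Ours needs
neither the coarser partition nor the repair. It is one loop that splits one block in two
per iteration, and all its data structures are determined by the current partition. This
is made possible by a different splitting rule: a block may be split by reachability of a
class of bottom states that have the same successor blocks.
\end{abstract}

%------------------------------------------------------------------------
\section{Introduction}

Stuttering equivalence \cite{BCG88} and branching bisimulation \cite{GW96} identify states
that behave alike up to internal steps, while preserving the choices available along the
way. Both are computed by partition refinement, in which blocks of states are split until
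they are the equivalence classes. Groote and Vaandrager \cite{GV90} did this in $O(mn)$
time, for $n$ states and $m$ transitions. They saw that it suffices to inspect the
\emph{bottom states} of a block, those without a transition inside the block. For strong
bisimulation, Paige and Tarjan \cite{PT87} had already reached $O(m\log n)$, using
Hopcroft's idea of charging all work to the smaller half of a split \cite{Hop71}.

Groote and Wijs \cite{GW16} combined these two lines. They stated the bounds $O(m\log n)$
for stuttering equivalence and $O(m(\log|\Act|+\log n))$ for branching bisimulation with
action set $\Act$. Jansen and Keiren \cite{JK16} found two places where that algorithm
exceeds its time bound and corrected them; the joint version is \cite{GJKW17}. A simpler
algorithm, which takes $O(m\log n)$ time directly on labelled transition systems, appeared
in \cite{JGKW20}. The most recent one that we know of is due to Groote and Jansen
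\cite{GJ25}.

These algorithms share one design. Besides the blocks they keep a coarser partition, of
states into \emph{constellations} or of transitions into \emph{bunches}, and their
invariant says that the blocks are stable under it. When a constellation or bunch is cut,
blocks must be split under both of its pieces. This can create new bottom states, which
destroy stability under other constellations or bunches. Restoring it within the time
bound is the delicate part. It is a postprocessing phase in \cite{GW16,GJKW17}. It is
handled with marked transitions and a list of pending splitters in \cite{JGKW20}, and with
a four-way split and a stabilisation procedure in \cite{GJ25}.

In this paper there is no stability invariant, and so there is nothing to restore. We group
the states of a block into \emph{cells} according to the set of blocks that they reach in
one step. If a block has two cells of bottom states, we split off the states that can reach
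one of these cells within the block. We do not ask on which successor block the two cells
disagree. If a block has a transition to another block that none of its bottom states
reaches in one step, we split off the states that can reach such a transition. In both
cases the bottom states on either side of the split are already listed, so they need not
be searched for. New bottom states only cause some counters and lists to be updated.

Our contribution is the first of these two rules and the organisation of the algorithm
that it allows. The other ingredients are known. The second rule is a special case of the
rule of \cite{GV90}. Cells are maintained by the three-way refinement of \cite{PT87}, with
our blocks in the role of its compound blocks. Partitioning the transitions as well as the
states follows \cite{Val09,JGKW20}. Searching for both halves of a block in lockstep is
from \cite{GW16}. Postponing the expensive test in that search, and charging it to new
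bottom states, is from \cite{JK16}. Grouping states by \emph{signatures} goes back to Blom
and Orzan \cite{BO03}. It was developed further by Blom and van de Pol \cite{BP09}, who
also use that equivalent states without a step inside their class have the same
transitions, and it was combined with Hopcroft's idea in \cite{ML26}. To our knowledge
these signature algorithms do not attain $O(m\log n)$.

The proof for Kripke structures is self-contained, apart from the linear-time computation
of strongly connected components \cite{Tar72}. We have not implemented the algorithm and
make no claim about its speed in practice.

%------------------------------------------------------------------------
\section{Preliminaries}

We use the definitions of \cite{GW16}. Action labels are deferred to
section~\ref{sec:branching}.

\begin{definition}[Kripke structure]
A \emph{Kripke structure} $K=(S,\AP,\to,L)$ consists of a finite set $S$ of states, a
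finite set $\AP$ of atomic propositions, a transition relation
${\to}\subseteq S\times S$ and a labelling $L:S\to 2^{\AP}$. We put $n=|S|$ and
$m=|{\to}|$.
\end{definition}

Usually $\to$ is required to be total, so that $n\le m$. We use this only to write
$O(m\log n)$ for $O((m+n)\log n)$. As is customary, we work on a unit-cost random access
machine and take the states to be given grouped by label.

\begin{definition}[Divergence-blind stuttering equivalence]
A symmetric relation $\rho$ on $S$ is a \emph{stuttering relation} iff $s\rel t$ implies
that
\begin{enumerate}
\item $L(s)=L(t)$, and
\item every transition $s\to s'$ is \emph{matched} by a path $t=t_0\to\cdots\to t_k$ with
$k\ge0$, meaning that $s\rel t_i$ for all $i<k$ and $s'\rel t_k$.
\end{enumerate}
\emph{Divergence-blind stuttering equivalence}, written $\approx$, is the union of all
stuttering relations. It is itself a stuttering relation.
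\end{definition}

\begin{definition}[Stuttering equivalence]
Let $K_d$ be $K$ extended with a state $s_d$ that has a fresh label and a self-loop, and
with a transition $s\to s_d$ for each $s$ on a cycle of equally labelled states. Two
states of $K$ are \emph{stuttering equivalent} iff they are related by $\approx$ in $K_d$.
\end{definition}

A \emph{component} is a strongly connected component of the graph formed by the
transitions between equally labelled states. The components, and hence $K_d$, can be found
in $O(m+n)$ time \cite{Tar72}. It therefore suffices to compute $\approx$. As in
\cite{GV90}, we first contract the components.

\begin{lemma}\label{lem:contract}
Let $q(s)$ be the component of $s$. Let $K'$ have the components as states, with the
inherited labels, and a transition $q(s)\to q(s')$ whenever $s\to s'$ and
$q(s)\ne q(s')$. Then $s\approx t$ in $K$ iff $q(s)\approx q(t)$ in $K'$.
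\end{lemma}

\begin{proof}
First, $\{(q(s),q(t))\mid s\approx t\}$ is a stuttering relation. Let $s\approx t$. A
transition out of $q(s)$ is the image of the last step of a path from $s$ that stays in
$q(s)$ until its final state $s'$. Match the steps of this path one after the other,
starting from $t$. This gives a path whose last state is equivalent to $s'$ and whose
other states are each equivalent to a state of $q(s)$. Its image under $q$, with
consecutive repetitions removed, is the required match.

Second, $\{(s,t)\mid q(s)\approx q(t)\}$ is a stuttering relation. Let $q(s)\approx q(t)$
and $s\to s'$. If $q(s')=q(s)$, take $k=0$. Otherwise $q(s)\to q(s')$ is matched by a path
$q(t)=u_0\to\cdots\to u_k$. As components are strongly connected, there is a path from $t$
that runs through $u_0,\ldots,u_{k-1}$ and stops on entering $u_k$. It matches $s\to s'$.
\end{proof}

From now on we assume that $K$ has no cycle of equally labelled states, and in particular
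no self-loop.

%------------------------------------------------------------------------
\section{Cells and splitters: the abstract algorithm}
\label{sec:abstract}

Let $\pi$ be a partition of $S$. Its classes are called \emph{blocks}, and $[s]$ is the
block of $s$. A transition $s\to s'$ is \emph{inert} iff $[s]=[s']$. We write
$s\Rightarrow s'$ if a possibly empty path of inert transitions leads from $s$ to $s'$. A
\emph{bottom state} is a state without outgoing inert transitions. We say that $\pi$
\emph{respects} $\approx$ iff $s\approx t$ implies $[s]=[t]$.

\begin{definition}[Cells and slices]
The \emph{signature} of a state $s$ is $\sig(s)=\{[s']\mid s\to s'\}$. A \emph{cell} is a
maximal set of states with the same block and the same signature. A \emph{slice} is the
set of all transitions from a block $B$ to a block $C$, if this set is not empty. It is
\emph{uncovered} iff $B\ne C$ and none of its transitions starts in a bottom state.
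\end{definition}

A state $s$ is a bottom state iff $[s]\notin\sig(s)$. So a cell contains either only bottom
states or none. In the first case we call it a \emph{bottom cell}.

Let $\pi_0$ be the partition of $S$ by label; it respects $\approx$. In the rest of this
section $\pi$ refines $\pi_0$. Then the inert transitions form no cycle, and so every state
$s$ has a bottom state $s'$ with $s\Rightarrow s'$.

\begin{definition}[Splitter]\label{def:splitter}
A set $X\subseteq B$ is a \emph{splitter} of the block $B$ iff
\begin{enumerate}
\item[(a)] $X$ is a bottom cell, and $B$ contains another bottom cell, or
\item[(b)] $X$ is the set of source states of an uncovered slice.
\end{enumerate}
To \emph{split $B$ under $X$} is to replace $B$ by the two blocks
\[
R=\{s\in B\mid s\Rightarrow x\text{ for some }x\in X\}
\qquad\text{and}\qquad U=B\setminus R.
\]
\end{definition}

Neither block is empty: $R$ contains $X$, and $U$ contains the bottom states of $B$ outside
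$X$, of which there is at least one.

For example, let $B$ consist of bottom states $p$, $q$, $r$ with signatures $\{C\}$,
$\{D\}$, $\{C,D\}$, and a state $u$ with just the transitions $u\to p$ and $u\to q$. Then
$\{r\}$ is a splitter, with $R=\{r\}$ and $U=\{p,q,u\}$. This is not a split in the sense
of \cite{GV90,GW16}, because $u$ and $r$ can leave $B$ towards exactly the same blocks. We
show that such splits are nevertheless safe.

\begin{lemma}\label{lem:transfer}
Let $\pi$ respect $\approx$, and let $s\approx t$.
\begin{enumerate}
\item If $s\Rightarrow s'$, then $t\Rightarrow t'$ for some $t'\approx s'$.
\item If $C\in\sig(s)$ and $C\ne[s]$, then $t\Rightarrow t'$ for some $t'$ with
$C\in\sig(t')$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $t_0\to\cdots\to t_k$ match a transition $s\to s'$. As $\pi$ respects $\approx$, we
have $t_i\in[s]$ for $i<k$ and $t_k\in[s']$. If $s\to s'$ is inert, then so is this whole
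path, and part~1 follows by induction on the length of $s\Rightarrow s'$. If
$[s']=C\ne[s]$, then $k\ge1$ because $t\in[s]$, and $t'=t_{k-1}$ proves part~2.
\end{proof}

\begin{lemma}\label{lem:correct}
Let $\pi$ refine $\pi_0$ and respect $\approx$.
\begin{enumerate}
\item If a block is split under a splitter, the new partition respects $\approx$.
\item If no block has a splitter, then $[s]=[t]$ implies $s\approx t$.
\end{enumerate}
\end{lemma}

\begin{proof}
\begin{enumerate}
\item
Let $X$ be a splitter of $B$. We claim that $x\in X$ and $x\approx t$ imply $t\in R$. For a
splitter of type (b) this is lemma~\ref{lem:transfer}.2. For type (a), choose a bottom
state $t'$ with $t\Rightarrow t'$. By lemma~\ref{lem:transfer}.1 there is an $x'\approx t'$
with $x\Rightarrow x'$, and $x'=x$ because $x$ is a bottom state. So $x$ and $t'$ are
equivalent bottom states. Lemma~\ref{lem:transfer}.2, applied in both directions, gives
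$\sig(x)=\sig(t')$. Hence $t'\in X$, which proves the claim.

Now let $s\in R$ and $s\approx t$, say $s\Rightarrow x\in X$. By
lemma~\ref{lem:transfer}.1, $t\Rightarrow t'$ for some $t'\approx x$. By the claim
$t'\in R$, and so $t\in R$.
\item
We show that lying in the same block is a stuttering relation. Let $s,t\in B$. Their labels
agree because $\pi$ refines $\pi_0$. Consider $s\to s'$ with $s'\in C$. If $C=B$, take
$k=0$. Otherwise, since the slice from $B$ to $C$ is not uncovered, some bottom state of
$B$ has a transition to $C$. Since $B$ has only one bottom cell, all its bottom states have
one. So $t$ can match $s\to s'$ by moving inertly to a bottom state and from there to $C$.
\qedhere
\end{enumerate}
\end{proof}

The whole algorithm is the following.
\begin{center}
\begin{tabular}{|l|}
\hline
\quad $\pi:=\pi_0$;\\
\quad \textbf{while} some block $B\in\pi$ has a splitter $X$\quad\mbox{}\\
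\quad\qquad split $B$ under $X$;\\
\hline
\end{tabular}
\end{center}
Every iteration adds a block, so the loop terminates. By lemma~\ref{lem:correct} the final
blocks are the classes of $\approx$, however the splitters are chosen.

%------------------------------------------------------------------------
\section{Budgets: an $O(m\log n)$ bound}
\label{sec:budget}

The \emph{weight} $w(s)$ of a state is one plus its in-degree plus its out-degree. The
weight of a set of states is the sum of the weights of its members, so $w(S)=n+2m$.
Consider an iteration that splits $B$ into $R$ and $U$, and let $N$ be the set of states
that become bottom states through this split. The \emph{budget} of the iteration is
\[
\beta=\min\{w(R),w(U)\}+w(N).
\]

\begin{lemma}\label{lem:budget}
If the blocks of $\pi_0$ have at most $b$ states, then the budgets of all iterations add up
to at most $(n+2m)(1+\log_2 b)$.
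\end{lemma}

\begin{proof}
Bound the minimum by the weight of the part with fewer states, breaking ties arbitrarily.
Each time a state lies in that part, the size of its block is at least halved. This happens
at most $\log_2 b$ times to each state. A bottom state remains one under refinement, so
each state lies in $N$ at most once.
\end{proof}

It remains to carry out an iteration in $O(\beta)$ time.

%------------------------------------------------------------------------
\section{Detailed algorithm}

An iteration takes a splitter from a list, computes one of the two new blocks, and updates
the data structures.

\subsection{Data structures}

Every state has fixed lists of its incoming and outgoing transitions.

Partitions, whether of states or of transitions, are stored in the standard way. A class is
a record with a doubly linked list of its elements, and each element points to its record.
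For a list $Y$ of distinct elements, the operation $\refine(Y)$ replaces every class $Z$ by
$Z\cap Y$ and $Z\setminus Y$. It moves each element of $Y$ from its record to a twin of that
record, which is created when first needed. The records that lose an element, and their
twins, are called \emph{touched}. A pass over the touched records clears the twin pointers,
and shows which classes were emptied and which were cut in two. All this takes $O(1+|Y|)$
time. Empty records are discarded at the end of the iteration.

A \emph{bundle} is the set of all transitions from one state to one block, if this set is
not empty. Bundles play the part of the counters of \cite{PT87}. We store the following.
\begin{enumerate}
\item The partitions of the states into blocks and into cells, and of the transitions into
slices and into bundles.
\item For each state $s$, the number $\inert(s)$ of its outgoing inert transitions. For each
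slice $T$, the number $\cover(T)$ of its transitions that start in a bottom state.
\item For each block, a list of its bottom cells. Also, a list of the blocks with at least
two bottom cells, and a list of the uncovered slices.
\end{enumerate}
The lists in item~3 are doubly linked, and each record points to its entry, so insertion
and removal take constant time. Up to the order within lists, everything stored is
determined by $\pi$, and it occupies $O(m+n)$ space. The last two lists yield a splitter in
constant time, or show that there is none.

\subsection{Splitting a block}

\begin{lemma}\label{lem:split}
Given a splitter $X$ of $B$, we can list a set $H\in\{R,U\}$ with $w(H)=O(\beta)$ in
$O(\beta)$ time.
\end{lemma}

\begin{proof}
We use two backward searches, one for each part.

The \emph{search for $R$} starts its list with the states of $X$, which it finds by walking
through the cell or slice that defines $X$, skipping repetitions. For every listed state $t$
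and every inert transition $s\to t$, it appends $s$ unless $s$ is already listed. This
yields $R$. It takes $O(w(R))$ time, since every transition that it inspects starts or ends
in $R$.

The \emph{search for $U$} starts its list with the states of all bottom cells of $B$ other
than $X$. For either type of splitter these are exactly the bottom states in $U$. For every
listed state $t$ and every inert transition $s\to t$, it increments a temporary counter of
$s$, initially zero. When this counter reaches $\inert(s)$, it tests whether $s\in X$, and
appends $s$ if not. For type (a) the answer is always no, as $s$ is not a bottom state. For
type (b) the test inspects the outgoing transitions of $s$.

A state of $B$ is in $U$ iff it is not in $X$ and all its inert successors are in $U$. By
induction on the length of a longest inert path from a state, the second search therefore
lists exactly $U$. Apart from the tests it takes $O(w(U))$ time. A state $s$ is tested at
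most once, at cost $O(w(s))$. A tested state has inert successors, and all of them lie in
$U$. So it is either in $U$ itself, or it is in $R$ and loses all its inert transitions,
which puts it in $N$. Hence the second search takes $O(w(U)+w(N))$ time.

Let each search end with a walk over its listed states and their incoming and outgoing
transitions. This keeps the bounds above, and ensures that a search that lists a set $H$
takes at least $w(H)$ steps. Now run the two searches alternately, one machine step at a
time and with separate temporary data. Stop as soon as one finishes, and let $H$ be its
result. The number of steps is
\[
O(\min\{w(R),\,w(U)+w(N)\})=O(\beta),
\]
and so $w(H)=O(\beta)$ as well. Temporary marks and counters are logged when they are set,
and cleared afterwards within the same time.
\end{proof}

Note that $H$ need not be the smaller part. It is enough that it was found within the
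budget.

\subsection{Updating the data structures}

The next lemma holds for any partition $\pi$ and any way of cutting a block, so it also
serves for the initialisation.

\begin{lemma}\label{lem:update}
Let $H$ be a non-empty proper subset of a block $B$, given as a list. Let $N$ be the set of
states that become bottom states when $B$ is replaced by $H$ and $B\setminus H$. The data
structures can be updated to the new partition in $O(w(H)+w(N))$ time.
\end{lemma}

\begin{proof}
Let $I$ and $J$ list the transitions that end in $H$ and that start in $H$, respectively.
Perform the following steps.
\begin{enumerate}
\item \emph{Blocks.} Apply $\refine(H)$. The part $B\setminus H$ keeps the record of $B$.

\item \emph{Slices.} Apply $\refine(I)$ and $\refine(J)$. A new record starts with
$\cover=0$. A moved transition whose source has $\inert=0$ takes its contribution to
$\cover$ along.

\item \emph{Bundles.} Apply $\refine(I)$. Let $P$ list the sources of the bundles that lost
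an element, and $Q$ the sources of those that were cut in two. A state has at most one
bundle into $B$, so these lists have no repetitions. The states in $P$ are those with a
transition to $H$, and the states in $Q$ are those with transitions to both $H$ and
$B\setminus H$.

\item \emph{Cells.} Apply $\refine(H)$, $\refine(P)$ and $\refine(Q)$.

\item \emph{Counters.} For each transition between $H$ and $B\setminus H$, in either
direction, decrement $\inert$ of its source. These transitions are found in $I$ and $J$.
The states whose counter drops to zero form $N$. For each transition that starts in $N$,
increment $\cover$ of its slice.

\item \emph{Lists.} Take each cell or slice that was touched or whose counter changed.
Remove it from its list, if it is on one. If it is not empty, insert it in the list on which
it now belongs, if any. This is decided in constant time from its first element and the
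counters. Then, for each block whose list of bottom cells changed, correct its membership
of the list of blocks with at least two bottom cells.
\end{enumerate}
Steps 1--3 and 5 are correct by the definitions. For step~4, the old block and signature of
a state can be recovered from the new ones, so cells never merge. Within an old cell, the
new block of a state $s$ is determined by whether $s\in H$. If $B$ is not in the old
signature, then the signature does not change and $s\notin P$. Otherwise $B$ is replaced in
it by $B\setminus H$ if $s\notin P$, by $H$ if $s\in P\setminus Q$, and by both if
$s\in Q$. So two states of an old cell stay in one cell iff they agree on membership of
$H$, $P$ and $Q$.

For step~6, an untouched cell contains no state of $H\cup P$, so its states keep their
block record and their value of $\inert$. An untouched slice contains no transition of
$I\cup J$, so it keeps the records of its source and target block. Hence all records that
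step~6 skips are already on the right lists.

The lists $H$, $I$, $J$, $P$ and $Q$ have length at most $w(H)$. So steps 1--4 take
$O(w(H))$ time, and step~5 takes $O(w(H)+w(N))$ time. Step~6 spends constant time on each
record affected by the earlier steps.
\end{proof}

\begin{theorem}\label{thm:main}
Let $K$ be a Kripke structure in which at most $b$ states have the same label.
Divergence-blind stuttering equivalence and stuttering equivalence on $K$ can be computed
in $O((m+n)(1+\log b))$ time and $O(m+n)$ space. In particular, $O(m\log n)$ time suffices
if the transition relation is total.
\end{theorem}

\begin{proof}
For stuttering equivalence, first pass to $K_d$, which has size $O(m+n)$ and the same $b$.
Contract the components, using lemma~\ref{lem:contract}. This takes linear time and does
not increase $n$, $m$ or $b$.

Build the data structures for the partition $\{S\}$ in linear time. There are at most two
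cells, formed by the states with and without successors, there is at most one slice, and
each state has at most one bundle. Then split off all blocks of $\pi_0$ but the last, one
at a time, with lemma~\ref{lem:update}. The sets $H$ used are disjoint, and so are the sets
$N$. Hence this takes $O(w(S))$ time.

Now run the loop of section~\ref{sec:abstract}, which computes $\approx$. By
lemmas~\ref{lem:split} and~\ref{lem:update} each iteration takes $O(\beta)$ time, and
lemma~\ref{lem:budget} bounds the total. The temporary data of an iteration fit in $O(m+n)$
space.
\end{proof}

%------------------------------------------------------------------------
\section{Application to branching bisimulation}
\label{sec:branching}

As in \cite{GW16}, we reduce branching bisimulation to $\approx$ with an embedding that
goes back to De Nicola and Vaandrager \cite{NV95}. The embedding may have many more states
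than the original system. This costs nothing extra here, because the logarithm in
theorem~\ref{thm:main} counts only equally labelled states.

\begin{definition}[Labelled transition system]
A \emph{labelled transition system} (LTS) $A=(S,\Act,\to)$ consists of a set $S$ of $n$
states, a finite set $\Act$ of actions that contains the internal action $\tau$, and a set
${\to}\subseteq S\times\Act\times S$ of $m$ transitions.
\end{definition}

We assume $n=O(m)$, as usual. States without any incoming or outgoing transition are all
bisimilar, so one of them can stand for the rest.

\begin{definition}[Branching bisimulation]\label{def:bb}
A symmetric relation $\rho$ on $S$ is a \emph{branching bisimulation} iff, whenever
$s\rel t$ and $s\step{a}s'$, either $a=\tau$ and $s'\rel t$, or there is a path
$t\step{\tau}\cdots\step{\tau}t'\step{a}t''$, with zero or more $\tau$-steps before $t'$,
such that $s\rel t'$ and $s'\rel t''$. \emph{Branching bisimilarity}, written $\sim$, is the
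union of all branching bisimulations.
\end{definition}

We use two standard facts \cite{GW96,Bas96}. The relation $\sim$ is an equivalence and a
branching bisimulation. If the two ends of a path of $\tau$-steps are related by $\sim$,
then so are all states on it. Thus, for $\rho={\sim}$, all states from $t$ to $t'$ in
definition~\ref{def:bb} are related to $s$.

\begin{definition}[Embedding]
The Kripke structure $K_A$ has the states of $A$, with label $\{\bot\}$, and a state
$\langle a,t\rangle$ with label $\{a\}$ whenever $a\ne\tau$ and some $a$-transition ends in
$t$. A transition $s\step{\tau}t$ of $A$ gives a transition $s\to t$. A transition
$s\step{a}t$ with $a\ne\tau$ gives the transitions $s\to\langle a,t\rangle$ and
$\langle a,t\rangle\to t$.
\end{definition}

The next lemma is known \cite{NV95,GW16}. We include a proof for this form of the embedding.

\begin{lemma}\label{lem:embed}
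For $s,t\in S$ we have $s\sim t$ in $A$ iff $s\approx t$ in $K_A$.
\end{lemma}

\begin{proof}
Extend $\sim$ by relating states $\langle a,s\rangle$ and $\langle a,t\rangle$ whenever
$s\sim t$. The result is a stuttering relation. Indeed, $\langle a,s\rangle\to s$ is
matched by $\langle a,t\rangle\to t$. A transition that stems from $s\step{a}s'$ and starts
in $s$ is matched by the empty path, or by the image of the path in
definition~\ref{def:bb}, stopped at $\langle a,t''\rangle$ if $a\ne\tau$.

Conversely, we show that $\approx$ restricted to $S$ is a branching bisimulation. Note
first that $\langle a,u\rangle\approx\langle a,v\rangle$ implies $u\approx v$: because of
the labels, only the single step $\langle a,v\rangle\to v$ can match
$\langle a,u\rangle\to u$. Now let $s\approx t$ and $s\step{a}s'$, and let
$t_0\to\cdots\to t_k$ match the corresponding transition out of $s$ in $K_A$. The states
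$t_i$ with $i<k$ have label $\{\bot\}$, so the steps between them are $\tau$-steps of $A$.
If $a=\tau$, then $t_k\in S$ and $s'\approx t_k$. So either $k=0$ and $s'\approx t$, or we
can take $t'=t_{k-1}$ and $t''=t_k$. If $a\ne\tau$, then $k\ge1$ and
$t_k=\langle a,t''\rangle\approx\langle a,s'\rangle$ for some $t''$. Then
$t_{k-1}\step{a}t''$ and $s'\approx t''$, and we take $t'=t_{k-1}$.
\end{proof}

\begin{theorem}
Branching bisimilarity on an LTS can be computed in $O(m(\log|\Act|+\log n))$ time and
$O(m+n)$ space. If the actions are given as natural numbers of size $O(m)$, then
$O(m\log n)$ time suffices.
\end{theorem}

\begin{proof}
If necessary, number the actions that occur, using a balanced search tree, in
$O(m\log|\Act|)$ time. Bucket sorting the transitions by action and target then yields
$K_A$, with its states grouped by label, in linear time. It has at most $n+m$ states and
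$2m$ transitions, and each label is carried by at most $n$ states. Apply
theorem~\ref{thm:main} with $b=n$, and lemma~\ref{lem:embed}.
\end{proof}

The first bound is the one stated in \cite{GW16}, and the second is that of
\cite{JGKW20,GJ25}.

\begin{thebibliography}{99}

\bibitem{Bas96}
T.~Basten. Branching bisimilarity is an equivalence indeed!
\emph{Information Processing Letters}, 58(3):141--147, 1996.

\bibitem{BO03}
S.~Blom and S.~Orzan. Distributed branching bisimulation reduction of state spaces.
\emph{Electronic Notes in Theoretical Computer Science}, 89(1), 2003.

\bibitem{BP09}
S.~Blom and J.~van de Pol. Distributed branching bisimulation minimization by inductive
signatures. In \emph{PDMC 2009}. arXiv:0912.2550.

\bibitem{BCG88}
M.C.~Browne, E.M.~Clarke and O.~Grumberg. Characterizing finite Kripke structures in
propositional temporal logic. \emph{Theoretical Computer Science}, 59:115--131, 1988.

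\bibitem{NV95}
R.~De Nicola and F.W.~Vaandrager. Three logics for branching bisimulation.
\emph{Journal of the ACM}, 42(2):458--487, 1995.

\bibitem{GW96}
R.J.~van Glabbeek and W.P.~Weijland. Branching time and abstraction in bisimulation
semantics. \emph{Journal of the ACM}, 43(3):555--600, 1996.

\bibitem{GJ25}
J.F.~Groote and D.N.~Jansen. A state-based $O(m\log n)$ partitioning algorithm for
branching bisimilarity. In \emph{CONCUR 2025}, LIPIcs 348, pages 18:1--18:16.

\bibitem{GJKW17}
J.F.~Groote, D.N.~Jansen, J.J.A.~Keiren and A.J.~Wijs. An $O(m\log n)$ algorithm for
computing stuttering equivalence and branching bisimulation.
\emph{ACM Transactions on Computational Logic}, 18(2), 2017.

\bibitem{GV90}
J.F.~Groote and F.W.~Vaandrager. An efficient algorithm for branching bisimulation and
stuttering equivalence. In \emph{ICALP 1990}, LNCS 443, pages 626--638.

\bibitem{GW16}
J.F.~Groote and A.J.~Wijs. An $O(m\log n)$ algorithm for stuttering equivalence and
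branching bisimulation. arXiv:1601.01478, 2016.

\bibitem{Hop71}
J.E.~Hopcroft. An $n\log n$ algorithm for minimizing states in a finite automaton.
In \emph{Theory of Machines and Computations}, pages 189--196. Academic Press, 1971.

\bibitem{JGKW20}
D.N.~Jansen, J.F.~Groote, J.J.A.~Keiren and A.J.~Wijs. An $O(m\log n)$ algorithm for
branching bisimilarity on labelled transition systems. In \emph{TACAS 2020}.
Extended version: arXiv:1909.10824.

\bibitem{JK16}
D.N.~Jansen and J.J.A.~Keiren. Stuttering equivalence is too slow! arXiv:1603.05789, 2016.

\bibitem{ML26}
J.~Martens and M.~Laveaux. Faster signature refinement for branching bisimilarity
minimization. In \emph{TACAS 2026}. (Cited from memory; no result of it is used here.)

\bibitem{PT87}
R.~Paige and R.E.~Tarjan. Three partition refinement algorithms.
\emph{SIAM Journal on Computing}, 16(6):973--989, 1987.

\bibitem{Tar72}
R.E.~Tarjan. Depth-first search and linear graph algorithms.
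\emph{SIAM Journal on Computing}, 1(2):146--160, 1972.

\bibitem{Val09}
A.~Valmari. Bisimilarity minimization in $O(m\log n)$ time.
In \emph{Petri Nets 2009}, LNCS 5606, pages 123--142.

\end{thebibliography}

\end{document}
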